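\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{T}{Theorem}
\newtheorem*{theorem}{Main Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inndiag}{\operatorname{Inndiag}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}

\title[Recognition by Gruenberg--Kegel graph over almost all fields]{On recognition by Gruenberg--Kegel graph of groups of Lie type over almost all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of the Gruenberg--Kegel graph of a finite group are the primes dividing its order, and two primes $r$ and $s$ are joined when the group has an element of order $rs$. P.~J.~Cameron and N.~V.~Maslova posed the problem of finding how many finite groups share this graph with a given almost simple group.

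We solve this problem for almost all groups of each Lie type. Let $X$ be a classical or exceptional type of any rank, and let $p$ be a prime outside a certain set of density zero. We determine which almost simple groups with socle $X(p)$ share their graph with only finitely many groups, and we describe the latter groups. Unless $X$ is $C_2$, $B_4$, $C_4$, or ${}^3D_4$, there are exactly one, two, or three groups with the graph of $X(p)$. In particular, $E_8(q)$ is determined by its Gruenberg--Kegel graph for almost all $q$.
\end{abstract}

\maketitle

All groups in this paper are finite, and all graphs are undirected and have neither loops nor multiple edges.

We write $\pi(G)$ for the set of primes dividing the order of a group $G$. The {\it Gruenberg--Kegel graph} (or {\it prime graph}) $\Gamma(G)$ has vertex set $\pi(G)$, and distinct primes $r$ and $s$ are adjacent in it when $G$ has an element of order $rs$. Let $h(G)$ be the number of isomorphism classes of groups whose graph is equal to $\Gamma(G)$. The group $G$ is called
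\begin{itemize}
\item {\it recognizable} if $h(G)=1$;
\item {\it almost recognizable} if $h(G)<\infty$;
\item {\it unrecognizable} if $h(G)=\infty$.
\end{itemize}

P.~J.~Cameron and N.~V.~Maslova \cite{CM} showed that only almost simple groups can be almost recognizable, and asked for the value of $h(H)$ for every almost simple group $H$ \cite[Problem~1]{CM}. They also found two obstructions. A group is unrecognizable if its graph has no coclique of size three, or has a {\it dominating} vertex, that is, a vertex adjacent to all the others.

The analogous problem for the set of element orders has now been solved for all simple groups \cite{GSV}. Much less is known for the graph; see the surveys in \cite{CM,Mas}. N.~V.~Maslova, V.~V.~Panshin, and A.~M.~Staroletov \cite{MPS} decided which simple exceptional groups of Lie type with at least three connected components in the graph are almost recognizable. Together with the work of A.~V.~Zavarnitsine \cite{Za13}, their results show that a group with the graph of $E_8(q)$ is isomorphic to some $E_8(q_1)$. They asked whether $q_1$ can differ from $q$ \cite[Problem~2]{MPS}. This has been excluded for $q\in\{2,3,4,5,7,8,9,17\}$ \cite{CM,CMZ}. The groups $PSL_2(p)$ were treated in \cite{KKK,Ko}. Most other results on groups of Lie type concern a fixed small characteristic.

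By a {\it Lie type} we mean one of the symbols
$$A_n\ (n\ge1),\quad {}^2A_n,\ C_n\ (n\ge2),\quad B_n\ (n\ge3),\quad D_n,\ {}^2D_n\ (n\ge4),$$
$$G_2,\quad {}^3D_4,\quad F_4,\quad E_6,\quad {}^2E_6,\quad E_7,\quad E_8.$$
Thus only the Suzuki and Ree groups, whose characteristic is fixed, are left out. The simple group of type $X$ with field parameter $q$ is denoted by $X(q)$. As usual, $A_n^\eps$, $D_n^\eps$, and $E_6^\eps$ are untwisted for $\eps=1$ and twisted for $\eps=-1$, and $n_2$ is the $2$-part of an integer $n$. A statement holds for {\it almost all} primes if it fails for only $o(x/\log x)$ primes up to $x$. Proper powers of primes are rarer still, so the statement then holds for almost all prime powers.

Our main result says that, for almost all groups of a given type, a dominating vertex is the only obstruction outside five explicit families.

\begin{theorem}
Let $X$ be a Lie type. For almost all primes $p$, the following statements hold for $L=X(p)$ and every group $H$ with $L\le H\le\Aut(L)$.

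$(1)$ If $X\in\{C_2,B_4,C_4,{}^3D_4\}$, or $H\cong PGL_2(p)$, or $\Gamma(H)$ has a dominating vertex, then $H$ is unrecognizable.

$(2)$ In all other cases $H$ is almost recognizable. Moreover, every group with the graph $\Gamma(H)$ is almost simple and has socle $Y(p)$ of index at most $2$, where $Y=X$, or $\{X,Y\}=\{B_n,C_n\}$, or $\{X,Y\}\subset\{B_3,C_3,D_4\}$.

$(3)$ If $X\notin\{C_2,B_4,C_4,{}^3D_4\}$, then $h(L)$ is given by Table~{\rm\ref{tab:h}}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|c|}
\hline
$X$ & Conditions & $h(X(p))$\\
\hline
$A_{n-1}^\eps$ & $n\ge3$ is odd & $2$\\
$B_n$, $C_n$ & $n\ge5$ & $2$\\
$A_{n-1}^\eps$ & $n\ge4$ is even and $(p-\eps)_2<\max\{4,n_2\}$ & $3$\\
$B_3$, $C_3$, $D_4$ & & $3$\\
$D_n^\eps$ & $n$ is odd and $p\equiv-\eps\pmod 4$ & $3$\\
${}^2D_n$ & $n$ is even & $3$\\
\hline
\multicolumn{2}{|l|}{all other cases} & $1$\\
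\hline
\end{tabular}
\medskip
\caption{The number of groups with the graph of $X(p)$}\label{tab:h}
\end{table}

\begin{cor}
The groups $G_2(q)$, $F_4(q)$, $E_6^{\pm}(q)$, $E_7(q)$, and $E_8(q)$ are recognizable for almost all prime powers $q$. In particular, for almost all $q$ there is no prime power $q_1\ne q$ with $\Gamma(E_8(q_1))=\Gamma(E_8(q))$.
\end{cor}

The theorem does not decide the case of an individual group, so \cite[Problem~2]{MPS} remains open for a set of $q$ of density zero. Some exceptional set is unavoidable in Main Theorem; see the remark in Section~\ref{sec:count}.

The main difficulty is to recover the characteristic. In $\Gamma(E_8(p))$, for example, the vertex $p$ cannot be distinguished from the prime divisors of $p^2-1$. A competing group over a field of order $u$ is constrained only through the prime divisors of the numbers $u^m-1$, and not through their multiplicities, so $u$ might be enormous. This is a finite analogue of the support problem studied in \cite{CS}. We deal with it in Section~\ref{sec:arith} by a counting argument.

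The group-theoretic part follows the usual plan, as in \cite{MPS}. It starts from a theorem of A.~V.~Vasil'ev and removes the solvable radical by finding fixed vectors. For a typical $p$, every cyclotomic factor of $|X(p)|$ has many prime divisors in each admissible residue class. This allows us to treat all types at once, with little case analysis. The necessary facts on graphs and on fixed vectors are in Sections~\ref{sec:graphs} and~\ref{sec:radical}. Statements (2), (1), and (3) of Main Theorem are proved in Sections~\ref{sec:main}, \ref{sec:unrec}, and~\ref{sec:count}, respectively.

\section{Preliminaries}

If an odd prime $r$ does not divide $q$, then $e(r,q)$ is the multiplicative order of $q$ modulo $r$. Let $R_m(q)$ be the set of odd primes $r$ with $e(r,q)=m$. These primes are congruent to $1$ modulo $m$, and $R_{jb}(v)\subseteq R_j(v^b)$. We write $\Phi_m$ for the $m$th cyclotomic polynomial and $\varphi$ for Euler's function.

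\begin{lemma}[\cite{Zs}]\label{zsig}
If $q\ge2$, $m\ge3$, and $(q,m)\ne(2,6)$, then $R_m(q)\ne\varnothing$.
\end{lemma}

\begin{lemma}[{\cite[Theorems~1.2 and~1.3]{CM}}]\label{cm}
A group $H$ is unrecognizable if $\Gamma(H)$ has no coclique of size three, or if $\Gamma(H)$ is the graph of a group with nontrivial solvable radical.
\end{lemma}

\begin{lemma}[\cite{Va}]\label{vas}
Suppose that $\Gamma(G)$ has a coclique of size three and that $2$ is nonadjacent to some odd vertex. Let $K$ be the solvable radical of $G$. Then $S\le G/K\le\Aut(S)$ for a nonabelian simple group $S$. In every coclique of size at least three, at most one prime divides $|K|\cdot|G/K:S|$.
\end{lemma}

Whenever $S\le G/K\le\Aut(S)$, we call a prime in $\pi(G)$ {\it pure} if it does not divide $|K|\cdot|G/K:S|$. Two pure primes are adjacent in $\Gamma(G)$ if and only if they are adjacent in $\Gamma(S)$.

\begin{lemma}\label{out}
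If $S$ is a nonabelian simple group, then $|\pi(\Out(S))|=O(\log|\pi(S)|)$.
\end{lemma}

\begin{proof}
We may assume that $S$ is of Lie type over a field of order $v^b$, where $v$ is a prime. By Lemma~\ref{zsig}, the rank of $S$ and the number of divisors of $b$ are both $O(|\pi(S)|)$. A prime in $\pi(\Out(S))$ divides $6b$ or the order of the group of outer diagonal automorphisms, and that order is at most linear in the rank.
\end{proof}

\begin{lemma}[{\cite{Sh}; see also \cite[\S36]{As}}]\label{shult}
Let an element $x$ of odd prime order $r$ act nontrivially on a $t$-group $Q$, where $t\ne r$ is a prime. Let $V$ be a faithful $Q\langle x\rangle$-module over a field of characteristic distinct from $r$ and $t$. If $r$ is not a Fermat prime, then $C_V(x)\ne0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.3]{GT}}]\label{unising}
Let $p\ge5$ be a prime, and let $S$ be one of $A_1(p)$, $B_n(p)$, $C_n(p)$, $G_2(p)$, $F_4(p)$, $E_7(p)$, $E_8(p)$. Then every element of $S$ fixes a nonzero vector in every nonzero $\mathbb F_pS$-module.
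\end{lemma}

\begin{lemma}[{\cite[Theorem~1.1]{TZ}}]\label{tz}
Let $S$ be ${}^2B_2(u)$, ${}^2G_2(u)$, or ${}^2F_4(u)$ with $u>8$, and let $g\in S$ have prime order $r$ not dividing $u$. In a nontrivial irreducible representation of $S$ over an algebraically closed field of characteristic not dividing $u$, the minimal polynomial of $g$ is $x^r-1$.
\end{lemma}

The next lemma is a standard application of Tur\'an's method; compare \cite{Ha}.

\begin{lemma}\label{turan}
Suppose that $m$ divides $M$, $(a,M)=1$, and $a\equiv1\pmod m$. For almost all primes $p$, the number of $r\in R_m(p)$ with $r\equiv a\pmod M$ lies between $(2\varphi(M))^{-1}\log\log p$ and $2\log\log p$.
\end{lemma}

\begin{proof}
For $p\le x$, let $f(p)$ count such primes $r\le x^{1/5}$. The larger ones contribute $O(1)$. For a given $r$, the condition $r\in R_m(p)$ selects $\varphi(m)$ residue classes modulo $r$. Put
$$\mu=\sum_{r\le x^{1/5},\ r\equiv a\,(M)}\frac{\varphi(m)}{r-1}\sim\frac{\varphi(m)}{\varphi(M)}\log\log x.$$
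The Bombieri--Vinogradov theorem, applied to the moduli $r$ and $rr'$, gives
$$\sum_{p\le x}(f(p)-\mu)^2\ll\frac{\mu x}{\log x}.$$
Now use Chebyshev's inequality.
\end{proof}

\section{The Gruenberg--Kegel graphs of groups of Lie type}\label{sec:graphs}

This section is based on the adjacency criteria of A.~V.~Vasil'ev and E.~P.~Vdovin \cite{VV05,VV11}.

Let $I(X)$ be the set of those $m$ for which $\Phi_m$ divides the order polynomial of the type $X$. We call its elements {\it indices}. The index of an odd prime $r$ with respect to $X(q)$ is $e(r,q)$, except that the characteristic has index $0$. There are a constant $c(X)\ge5$ and a graph $\Delta(X)$ on $I(X)\cup\{0\}$ with the following properties for every $q$. A prime $r>c(X)$ divides $|X(q)|$ if and only if its index is a vertex of $\Delta(X)$. Two such primes are adjacent in $\Gamma(X(q))$ if and only if their indices are equal or adjacent in $\Delta(X)$.

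For a vertex $m$ of $\Delta(X)$, let $Z(m)=Z_X(m)$ be the set of {\it nonzero} vertices distinct from $m$ and nonadjacent to it. Let $t(m)$ be the greatest size of a coclique of $\Delta(X)$ containing $m$.

For classical types, adjacency of indices is described by their {\it weights} $w(m)$.
\begin{itemize}
\item Let $X=A_{n-1}^\eps$. If $\eps=1$, then $w(m)=m$. If $\eps=-1$, then $w(m)$ is $2m$, $m/2$, or $m$ according as $m$ is odd, $m\equiv2\pmod4$, or $m\equiv0\pmod4$. The weight $1$ is nonadjacent only to the weight $n$. Weights $i$ and $j$ with $2\le i<j$ are nonadjacent if and only if $i+j>n$ and $i\nmid j$.
\item Let $X$ be $B_n$, $C_n$, or $D_n^\eps$. Then $w(m)=m$ for odd $m$ and $w(m)=m/2$ for even $m$. Indices $k$ and $l$ with $w(k)\le w(l)$ are adjacent if $l/k$ is an odd integer. Otherwise they are nonadjacent if $w(k)+w(l)>n$ and adjacent if $w(k)+w(l)<n$. If $w(k)+w(l)=n$, they are nonadjacent exactly when $X=D_n^\eps$, $(-1)^{k+l}=-\eps$, and $w(k)\ne w(l)$.
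\end{itemize}
Table~\ref{tab:ind} lists $I(X)$ and $Z(0)$. Its last column is used in Lemma~\ref{aut}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
$X$ & $I(X)$ & $Z(0)$ & $m_1,m_2$\\
\hline
$A_{n-1}^\eps$ & weights $1,\dots,n$ & weights $n-1,n$ & weights $n-1,n$\\
$B_n,C_n$, $n$ odd & odd $\le n$, even $\le2n$ & $n,2n$ & $n,2n$\\
$B_n,C_n$, $n$ even & odd $\le n$, even $\le2n$ & $2n$ & $2n-2,2n$\\
$D_n$, $n$ odd & odd $\le n$, even $\le2n-2$ & $n,2n-2$ & $n,2n-2$\\
$D_n$, $n$ even & odd $\le n$, even $\le2n-2$ & $n-1,2n-2$ & $n-1,2n-2$\\
${}^2D_n$, $n$ odd & odd $<n$, even $\le2n$ & $2n-2,2n$ & $2n-2,2n$\\
${}^2D_n$, $n$ even & odd $<n$, even $\le2n$ & $n-1,2n-2,2n$ & $2n-2,2n$\\
$G_2$ & $1,2,3,6$ & $3,6$ & $3,6$\\
${}^3D_4$ & $1,2,3,6,12$ & $12$ & \\
$F_4$ & $1,2,3,4,6,8,12$ & $8,12$ & $8,12$\\
$E_6$ & $1,\dots,6,8,9,12$ & $8,9,12$ & $9,12$\\
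${}^2E_6$ & $1,2,3,4,6,8,10,12,18$ & $8,12,18$ & $12,18$\\
$E_7$ & $1,\dots,10,12,14,18$ & $7,9,14,18$ & $7,14$\\
$E_8$ & $1,\dots,10,12,14,15,18,20,24,30$ & $15,20,24,30$ & $24,30$\\
\hline
\end{tabular}
\medskip
\caption{Indices of Lie types}\label{tab:ind}
\end{table}

\begin{lemma}\label{delta}
Let $X$ be a Lie type.

$(1)$ If $X$ is classical or ${}^3D_4$, then $|Z(1)|=|Z(2)|=1$. If $X=E_7$, then $Z(1)=\{14,18\}$ and $Z(2)=\{7,9\}$. In the other cases $Z(1)=Z(2)$.

$(2)$ Let $X\ne C_2$ and let $m\ge3$ be an index. Then $|Z(m)|>|Z(1)|$ and $t(m)\ge3$. If $X\in\{E_7,E_8\}$, then $t(m)\ge4$.

$(3)$ Let $m$ be an index with $\varphi(m)\ge4$. If $X\in\{E_7,E_8\}$, then $t(m)\ge8$. In general, one of the following holds:

\quad{\rm(a)} $t(m)\ge5$;

\quad{\rm(b)} $Z(m)$ contains $1$ or $2$;

\quad{\rm(c)} $t(m)\ge4$, and $Z(m)$ contains $4$ or contains both $3$ and $5$.

$(4)$ If $X\ne C_2$, then there is an odd $m$ such that either exactly one of $m$ and $2m$ is an index, or they are nonadjacent indices.
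\end{lemma}

\begin{proof}
In (4), take the largest odd $m$ such that $m$ or $2m$ is an index. For exceptional types, (1)--(3) are read off from \cite[Proposition~2.7]{VV11}. In particular, the indices $m$ with $\varphi(m)\ge4$ lie in a coclique of size $5$ for $F_4$ and $E_6^\pm$, and form a coclique of size $8$ for $E_7$ and of size $12$ for $E_8$.

Let $X$ be classical. Then (1) follows directly from the rules above. Call an index {\it heavy} if its weight exceeds $n/2$. Heavy indices form a coclique. If $m$ is not heavy, then all indices of weight greater than $n-w(m)$ are heavy, and at most one of them is adjacent to $m$.

For $X=A_{n-1}^\eps$, this gives a coclique of $\min\{w(m),\lceil n/2\rceil\}$ indices containing $m$. Hence (2) holds for $n\ge5$ and (3a) holds for $n\ge9$. For $n=3,4$, use the coclique $\{0\}\cup Z(0)$ and the equality $|Z(m)|=2$. If $n\le8$ and $\varphi(m)\ge4$, then either $w(m)=n$, or $w(m)=n-1$ is odd, or $w(m)=5$ and $n\in\{7,8\}$. We get (b) in the first two cases and (c) in the last.

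Let $X$ be $B_n$, $C_n$, or $D_n^\eps$. At least three indices have weight at least $n-2$, and at least five have weight at least $n-3$. This proves (2) for $w(m)\ge3$ and $n\ge5$, and (3a) for $n\ge7$. The index $4$ forms a coclique with $n-1$ and $2n-2$ if $n$ is even. If $n$ is odd, it forms a coclique with $n$ and $2n$ in $B_n$ and $C_n$, with $n$ and $n-2$ in $D_n$, and with $2n$ and $2n-4$ in ${}^2D_n$. For $n\in\{3,4\}$, all indices $m\ge3$ form a coclique. So (2) holds.

It remains to check (3) for $n\le6$. The coclique $\{3,5,6,8,10\}$ gives (a) for $B_5$ and $C_5$. The coclique $\{3,5,8,10,12\}$ gives (a) for $B_6$, $C_6$, and ${}^2D_6$. The coclique $\{3,5,8,10\}$ gives (c) for $D_6$ and $m=8$. In all other cases (b) holds.
\end{proof}

\begin{lemma}\label{coinc}
Let $X\ne Y$. Suppose that $I(X)=I(Y)$ and that $\Delta(X)$ and $\Delta(Y)$ induce the same graph on this set. Then $X$ and $Y$ both lie in $\{B_n,C_n\}$, in $\{B_3,C_3,D_4\}$, or in $\{B_4,C_4,{}^2D_4\}$.
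\end{lemma}

\begin{proof}
By Table~\ref{tab:ind}, either $\{X,Y\}=\{B_n,C_n\}$, or there is an even $n$ such that both types lie in $\{B_{n-1},C_{n-1},D_n\}$ or in $\{B_n,C_n,{}^2D_n\}$. If $n\ge6$, then the indices $n-2$ and $n+2$ are adjacent for $D_n$, $B_n$, $C_n$ and nonadjacent for $B_{n-1}$, $C_{n-1}$, ${}^2D_n$.
\end{proof}

\begin{lemma}\label{aut}
Let $X\notin\{C_2,{}^3D_4\}$, let $p$ be a sufficiently large prime, and let $L=X(p)\le H\le\Aut(L)$. Suppose that $H\not\cong PGL_2(p)$ and that $\Gamma(H)$ has no dominating vertex.

$(1)$ $H\cap\Inndiag(L)=L$ and $|H:L|\le2$.

$(2)$ For each $s\in\pi(H)$ there is an index $m$ with $t(m)\ge3$ such that every prime $r>c(X)$ in $R_m(p)$ is distinct from $s$ and nonadjacent to $s$.
\end{lemma}

\begin{proof}
(1) If $X\ne A_1$, then an outer diagonal automorphism of prime order yields a dominating vertex \cite[Theorem~2]{GV}. So $H\cap\Inndiag(L)=L$. Since $p$ is a prime, either $|H:L|\le2$, or $X=D_4$ and $H$ contains a triality automorphism with centralizer $G_2(p)$ in $L$. In the latter case $3$ is a dominating vertex, because it is already adjacent to $R_4(p)$ in $\Gamma(L)$.

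(2) Take $m_1$ and $m_2$ from Table~\ref{tab:ind}. Then $t(m_i)\ge3$, either by Lemma~\ref{delta}(2) or because $\{0,m_1,m_2\}$ is a coclique. The centralizer in $L$ of an element of prime order $r>c(X)$ from $R_{m_i}(p)$ is a maximal torus whose order depends only on $i$. The only exception is the index $2n-2$ for $B_n$ and $C_n$, where the prime divisors of the order of the centralizer divide $p(p^2-1)(p^{n-1}+1)$. In every case the orders for $i=1$ and $i=2$ are coprime; see \cite[Lemmas~1.2 and~1.3]{VV05} and \cite{VV11}. This proves (2) unless $s=2$ and $H\ne L$.

In the remaining case $X\ne A_1$, so $L$ contains $SL_2(p)$. Thus a prime $r$ nonadjacent to $2$ has index $m\ge3$. The connected centralizer of an involution of $H$ in the ambient algebraic group is reductive. If the order of the finite centralizer is divisible by a prime of index $m$ greater than $c(X)$, then $\Phi_m$ divides its order polynomial, and so the involution centralizes an element of order $r$. Therefore, $m$ is as required.
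\end{proof}

\section{Prime divisors of the solvable radical}\label{sec:radical}

The aim of this section is the following statement.

\begin{prop}\label{radical}
Let $K$ be the solvable radical of $G$, and let $S\le G/K\le\Aut(S)$, where $S$ is a nonabelian simple group. Suppose that $\Gamma(G)$ has a clique $\tau$ of $20$ pure primes, all congruent to $1$ modulo $3$ and all nonadjacent to some $s\in\pi(K)$. Then $S$ is a group of Lie type in characteristic $s$.
\end{prop}

We need a lemma on fixed vectors. P.~H.~Tiep and A.~E.~Zalesski \cite{TZ,TZ2} have much finer results on eigenvalues of elements with cyclic Sylow subgroups. The use of Brauer characters that are constant on the nonidentity elements of a torus comes from their work. The weak form that we need has a short uniform proof.

\begin{lemma}\label{fixed}
Let $S=Y(u)$ have characteristic $v$ and satisfy $|\pi(S)|\ge20$, and let $J$ be its universal version. Let $r_1,r_2>5$ be distinct primes of the same index $j\ne0$ such that the corresponding Sylow subgroups of $S$ are cyclic. Let $V$ be an irreducible $J$-module over an algebraically closed field of prime characteristic $s\notin\{v,r_1,r_2\}$. Then some element of order $r_1$ or $r_2$ fixes a nonzero vector of $V$.
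\end{lemma}

\begin{proof}
Write $J=\mathbf G^F$, where $\mathbf G$ is simply connected. We use the Sylow theory of tori from \cite{BMa}. Since the Sylow $r_i$-subgroups of $S$ are cyclic, $r_i$ does not divide $|Z(J)|$, and $\Phi_j$ occurs exactly once in the order polynomial. Then $\Phi_{jr_i^a}$ does not occur for $a\ge1$. Let $\mathbf T_j$ be a Sylow $\Phi_j$-torus, and let $A$ be the Hall $\{r_1,r_2\}$-subgroup of $\mathbf T_j^F$. It is a cyclic Hall subgroup of $J$. Put $\mathbf C=C_{\mathbf G}(\mathbf T_j)$, $C=\mathbf C^F$, and $N=N_J(A)$.

We claim that $C_{\mathbf G}(x)=\mathbf C$ for $1\ne x\in A$. We may assume that $x$ has prime order $r$. The group $\mathbf D=C_{\mathbf G}(x)$ is connected and reductive. The Sylow $r$-subgroups of $\mathbf D^F$ are cyclic and $x$ is central, so $\mathbf D^F$ has a normal $r$-complement by Burnside's theorem. Hence $r$ does not divide $|O^{v'}(\mathbf D^F)|$, and $\Phi_j$ does not divide the order polynomial of $[\mathbf D,\mathbf D]$. Thus $\mathbf T_j$ is central in $\mathbf D$, and the claim follows.

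Let $R_{\mathbf T}^\theta$ be a Deligne--Lusztig character of $J$. If $\mathbf T$ contains no $J$-conjugate of $\mathbf T_j$, then $|\mathbf T^F|$ is coprime to $|A|$, and $R_{\mathbf T}^\theta$ vanishes on $A\setminus\{1\}$. Otherwise we may assume that $\mathbf T_j\le\mathbf T$. For $1\ne x\in A$ and $g\in J$, we then have $x^g\in\mathbf T$ if and only if $g\in N$. The formulas in \cite[Theorem~7.5.1 and Proposition~7.5.3]{Ca} give
\begin{equation}\label{DL}
R_{\mathbf T}^\theta(x)=\kappa\,R_{\mathbf T}^\theta(1)\sum_{g\in N/C}\theta(x^g),\qquad\kappa=\pm\frac1{|J:C|_{v'}},
\end{equation}
where $\kappa$ depends on neither $\mathbf T$ nor $\theta$.

Let $\beta$ be the Brauer character of $V$. It is a linear combination of the ordinary characters in its block, restricted to $s$-regular elements. On semisimple elements, every character agrees with its uniform projection \cite[\S7.5]{Ca}. By the Brou\'e--Michel theorem \cite{BMi}, the Lusztig series meeting the block are labelled by semisimple elements with conjugate $s'$-parts. So on $A$ the function $\beta$ is a linear combination of characters $R_{\mathbf T}^\theta$ in which the orders of all the $\theta$ have the same $s'$-part $d$.

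Suppose that $d$ is coprime to $|A|$. By \eqref{DL}, $\beta$ is constant on $A\setminus\{1\}$. Hence all nontrivial characters of $A$ occur in $V$ with the same multiplicity. Since $|A|$ is not a prime, one of them is not faithful, and the lemma follows.

Suppose that $d$ is not coprime to $|A|$. Then we may assume that every $\mathbf T$ involved contains $\mathbf T_j$, and every $\theta$ is nontrivial on $A$. Summing \eqref{DL} over $A\setminus\{1\}$, we obtain
$$|A|\dim C_V(A)=\sum_{x\in A}\beta(x)=\beta(1)\bigl(1-\kappa|N:C|\bigr).$$
If this is zero, then $|J:C|_{v'}=|N:C|$, so $|J:N|$ is a power of $v$. By Guralnick's list of subgroups of prime power index in simple groups \cite{Gu}, a simple group of Lie type in characteristic $v$ with at least $20$ prime divisors has no proper subgroup of $v$-power index. As $Z(J)\le N<J$, we conclude that $C_V(A)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{radical}]
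Let $V$ be a chief factor of $G$ that lies in $K$ and is an $s$-group. By coprime action, an element of order $r\in\tau$ has no nontrivial fixed points on $V$. Hence the Sylow $r$-subgroups of $G$ are cyclic, and $C_G(V)\le K$.

Put $D=G/C_G(V)$. Then $O_s(D)=1$. No prime in $\tau$ is a Fermat prime, so by Lemma~\ref{shult} an element of order $r\in\tau$ centralizes the Fitting subgroup of $D$. It does not lie in this subgroup. Therefore, $D$ has a component $E$, and $E/Z(E)\cong S$.

Since $|\pi(S)|\ge20$, the group $S$ is neither sporadic nor the Tits group. In an alternating group, distinct odd primes with cyclic Sylow subgroups are nonadjacent. So $S$ is of Lie type in some characteristic $v$, and its Schur multiplier is not exceptional. Suppose that $v\ne s$. By Lemma~\ref{tz}, $S$ is not a Suzuki or Ree group. Thus $S=Y(u)$, and $E$ is a quotient of its universal version.

If $Y$ is exceptional, then $|I(Y)|\le17$. If $Y$ is classical, with $n$ as in Table~\ref{tab:ind}, then a prime $r>5$, $r\ne v$, with cyclic Sylow subgroups has weight at least $n/2$. Such primes with different indices of weight greater than $n/2$ are nonadjacent, so at most three indices occur in $\tau\setminus\{v\}$. In either case two primes in $\tau\setminus\{v\}$ have the same index. Applying Lemma~\ref{fixed} to an irreducible $E$-submodule of $V\otimes\overline{\mathbb F}_s$ gives a contradiction.
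\end{proof}

\section{Prime divisors of $p^2-1$}\label{sec:arith}

This section contains the arithmetic that will determine the characteristic. Note that no bound on $u$ is assumed.

\begin{prop}\label{arith}
Let $c$ and $M$ be positive integers. For almost all primes $p$, there is no power $u=v^b$ of a prime $v\ne p$ such that

{\rm(i)} every prime divisor of $u^2-1$ greater than $c$ divides $bp(p^2-1)$;

{\rm(ii)} $v\le c$, or $v$ divides $\Phi_k(p)$ for some $k\in\{1,2,3,4,6\}$;

{\rm(iii)} $p$ divides $u^M-1$.
\end{prop}

Put $\delta=1/100$. In both proofs below, it is enough to show that only $o(x/\log x)$ primes in $(x/2,x]$ are exceptional. By Lemma~\ref{turan}, we may assume that each of the five numbers $\Phi_k(p)$ in (ii) has $\gg\log\log x$ distinct prime divisors. Consequently,
\begin{equation}\label{cof}
\Phi_k(p)/r>(\log x)^3\quad\text{for every prime divisor $r$ of $\Phi_k(p)$.}
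\end{equation}

\begin{lemma}\label{gcd}
For almost all primes $p$, no two distinct prime divisors of $p(p^2-1)$ are both congruent to $1$ modulo an integer $b>p^\delta$.
\end{lemma}

\begin{proof}
Let $r_1$ and $r_2$ be such primes, and put $B=(x/2)^\delta$. We count all integers $p\le x$ that can arise. We use the estimate
\begin{equation}\label{sum}
\sum_{b>B}\ \sum_{r_1,r_2}\frac1{r_1r_2}\ll\frac{(\log x)^2}{B},
\end{equation}
where $r_1$ and $r_2$ run over the integers in $(1,x+1]$ congruent to $1$ modulo $b$.

If $r_1r_2$ divides $p-1$ or $p+1$, then \eqref{sum} gives $O(x(\log x)^2/B)$ values of $p$.

Suppose that $r_1=p$ and $p+\eps=kr_2$, where $\eps=\pm1$. Then $k\equiv1+\eps\pmod b$. By \eqref{cof}, $k>2$, and so $k\ge b$. For each $b$ there are $O(x\log x/b^2)$ pairs $(k,r_2)$. This gives $O(x\log x/B)$ values of $p$.

It remains to consider the case $p-1=k_1r_1$ and $p+1=k_2r_2$. Suppose that $r_1r_2\le x\sqrt B$. Since $p$ is determined modulo $r_1r_2$, each pair gives at most $2x\sqrt B/(r_1r_2)$ values. By \eqref{sum}, the total is $O(x(\log x)^2/\sqrt B)$.

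Suppose that $r_1r_2>x\sqrt B$. Then $k_1k_2<x/\sqrt B$, $(k_1,k_2)\le2$, and $b$ divides $k_2-k_1-2$. If $k_2\ne k_1+2$, then there are $x^{o(1)}$ choices of $b$ for each pair $(k_1,k_2)$. The congruences
$$p\equiv k_1+1\pmod{bk_1},\qquad p\equiv k_2-1\pmod{bk_2}$$
determine $p$ modulo a number that is at least $Bk_1k_2/2$. So the number of values is at most
$$x^{o(1)}\sum_{k_1k_2<x/\sqrt B}\Bigl(\frac{2x}{Bk_1k_2}+1\Bigr)\le\frac{x^{1+o(1)}}{\sqrt B}.$$
If $k_2=k_1+2$, then $k_1$ determines $p$ modulo a number that is at least $k_1^2/2$. By \eqref{cof}, $(\log x)^3<k_1<\sqrt x$. This gives $O(x/(\log x)^3)$ values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{arith}]
Let $\rad(n)$ be the product of the distinct prime divisors of $n$. Besides the divisor bound, we use two standard estimates.
\begin{itemize}
\item At most $x^{o(1)}$ integers up to $x^3$ have a given radical. Indeed, for each $\eta>0$, their number is at most $x^{3\eta}\prod_r(r^\eta-1)^{-1}\ll_\eta x^{3\eta}$, where $r$ runs over the prime divisors of the radical.
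\item For distinct positive integers $\alpha,\beta\le x$, the equation $\beta y^2-\alpha z^2=\beta-\alpha$ has at most $x^{o(1)}$ solutions in positive integers $y,z\le x^2$. Indeed, $\beta y+z\sqrt{\alpha\beta}$ divides $\beta(\beta-\alpha)$ in the ring of integers of $\mathbb Q(\sqrt{\alpha\beta})$. There are $x^{o(1)}$ ideal divisors, and each has $O(\log x)$ generators of the relevant size.
\end{itemize}

Suppose that $u$ exists. If $b>p^\delta$, choose primes in $R_b(v)$ and $R_{2b}(v)$. They exceed $c$ and $b$, so by (i) they divide $p(p^2-1)$. By Lemma~\ref{gcd}, we may therefore assume that $b\le x^\delta$.

By (ii), $v\le2x^2$. For given $v$ and $b$, condition (iii) leaves $O(b\log x)$ primes $p$. Thus
\begin{equation}\label{fewv}
\text{each value of $v$ accounts for at most $x^{2\delta+o(1)}$ primes $p$.}
\end{equation}
In particular, we may assume that $v>c$. Write $\Phi_k(p)=vz$ with $k$ as in (ii). By \eqref{cof}, $z>3$.

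We claim that $p$ does not divide $v^2-1$. Otherwise, as $v$ is a prime, we have $v\ge2p-1$. Then $k\in\{3,4,6\}$ and $z<p-1$. But $vz\equiv1\pmod p$, so $z\equiv\pm1\pmod p$. This forces $z=1$, a contradiction.

Let $g=\rad\bigl((v^2-1,p^2-1)\bigr)$. By (i) and the claim, $\rad(v^2-1)\ll bg$. There are three cases.

{\it Case $g\le x^{2-10\delta}$.} One of $v-1$ and $v+1$ has radical $O(x^{1-9\delta/2})$. This leaves $x^{1-9\delta/2+o(1)}$ values of $v$. By \eqref{fewv}, they account for at most $x^{1-5\delta/2+o(1)}$ primes $p$.

{\it Case $g>x^{2-10\delta}$ and $v\le x^{1+11\delta}$.} Write $v^2-1=\alpha g$ and $p^2-1=\beta g$. Then $\alpha\le x^{32\delta}$, $\beta\le x^{10\delta}$, and $\alpha\ne\beta$. Since $\beta v^2-\alpha p^2=\beta-\alpha$, there are at most $x^{42\delta+o(1)}$ primes $p$.

{\it Case $g>x^{2-10\delta}$ and $v>x^{1+11\delta}$.} Here $k\in\{3,4,6\}$ and $z\le2x^{1-11\delta}$. Modulo each prime divisor of $g$, both $p$ and $v$ are $\pm1$, so $z\equiv\pm\Phi_k(\pm1)$. Hence $g$ divides the nonzero number $(z^2-1)(z^2-4)(z^2-9)$. So each $z$ gives $x^{o(1)}$ values of $g$. Since $p^2-1=\beta g$ with $\beta\le x^{10\delta}$, there are at most $x^{1-\delta+o(1)}$ primes $p$.
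\end{proof}

\section{Almost recognizability by Gruenberg--Kegel graph}\label{sec:main}

In this section we prove statement (2) of Main Theorem.

\begin{T}\label{mainT}
Let $X\notin\{C_2,B_4,C_4,{}^3D_4\}$. For almost all primes $p$ the following holds. Let $H\not\cong PGL_2(p)$ be an almost simple group with socle $L=X(p)$ whose graph has no dominating vertex, and let $\Gamma(G)=\Gamma(H)$. Then $G$ is almost simple and has socle $Y(p)$ of index at most $2$, where $Y=X$, or $\{X,Y\}=\{B_n,C_n\}$, or $\{X,Y\}\subset\{B_3,C_3,D_4\}$.
\end{T}

All constants below depend only on $X$. We assume that $p$ is large and satisfies the conclusions of Lemma~\ref{turan} and Proposition~\ref{arith} for finitely many values of their parameters. These values also depend only on $X$, so almost all primes qualify.

By Lemma~\ref{aut}, $|H:L|\le2$. Hence adjacency in $\Gamma(G)$ between primes greater than $c(X)$ is given by $\Delta(X)$. By Lemmas~\ref{aut} and~\ref{vas}, $S\le G/K\le\Aut(S)$, where $K$ is the solvable radical of $G$ and $S$ is a nonabelian simple group. Lemmas~\ref{turan} and~\ref{out} give
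\begin{equation}\label{fewout}
|\pi(G)|=O(\log\log p),\qquad|\pi(\Out(S))|=O(\log\log\log p).
\end{equation}

\begin{lemma}\label{Kv}
$S$ is a group of Lie type in some characteristic $v$, and $K$ is a $v$-group.
\end{lemma}

\begin{proof}
For an index $m$, let $\tau_m$ be the set of primes $r>c(X)$ in $R_m(p)$ with $r\equiv1\pmod3$. It is a clique of size $\gg\log\log p$. We claim that $\tau_m$ contains $20$ pure primes whenever $t(m)\ge3$.

Take a coclique of size three in $\Delta(X)$ containing $m$, and let $m'$ be another nonzero vertex in it. If some prime in $\tau_m$ is not pure, then all primes in $\tau_{m'}$ are pure by Lemma~\ref{vas}. By Proposition~\ref{radical}, a prime in $\tau_m$ can then divide $|K|$ only if it is the characteristic of $S$. Now the claim follows from \eqref{fewout}.

In particular, $|\pi(S)|\ge20$. Also $\Gamma(S)$ has two edges $\{r_1,r_2\}\subset\tau_m$ and $\{r_1',r_2'\}\subset\tau_{m'}$ with no edge between them. This is impossible in an alternating group, where two odd primes are adjacent exactly when their sum is at most the degree. So $S$ is of Lie type. By Lemma~\ref{aut}(2), the claim, and Proposition~\ref{radical}, every prime in $\pi(K)$ is the characteristic of $S$.
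\end{proof}

Let $u=v^b$ be the field parameter of $S$. By Lemma~\ref{Kv} and \eqref{fewout}, all but $O(\log\log\log p)$ primes in $\pi(G)$ are pure. So Lemma~\ref{turan} provides many pure primes in each residue class that we consider.

\begin{lemma}\label{rank}
$S=Y(u)$, where $Y$ belongs to a finite set of Lie types depending only on $X$.
\end{lemma}

\begin{proof}
Suppose that $S$ is a Suzuki or Ree group, so that $v\in\{2,3\}$ and $b$ is odd. Choose pure primes $r,r'>c(X)$ in $R_1(p)$ with $r\equiv5$ and $r'\equiv11\pmod{24}$. They are adjacent in $\Gamma(S)$.

If $v=3$, then $e(r,u)$ divides $(r-1,6)=2$. This is impossible, because $u$ is a nonsquare modulo $r$ and $-1$ is a square. If $v=2$, then $u$ is a nonsquare modulo both primes, and both orders divide $12$. Hence $e(r,u)=4$ and $e(r',u)=2$. Then $r'$ does not divide $|{}^2B_2(u)|$, and $r$ and $r'$ are nonadjacent in $\Gamma({}^2F_4(u))$ \cite{VV11}. This is a contradiction.

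Let $S$ be classical. For each of its heavy indices $j\ge7$, choose a prime in $R_{jb}(v)$. This prime exceeds $7b$ and does not divide $u^2-1$, so it is pure. The chosen primes form a coclique in $\Gamma(G)$. Since cocliques of $\Gamma(H)$ have bounded size, the rank of $S$ is bounded.
\end{proof}

Choose $c$ that exceeds $c(X)$, all the numbers $c(Y)$, and all orders of groups of outer diagonal automorphisms for the types $Y$ in Lemma~\ref{rank}. Let $M$ be a common multiple of all indices of $X$ and of these types. Put
$$P=\{r\in\pi(G)\mid r>c,\ r\nmid vb\}.$$
Every prime in $P$ is pure. It has an {\it $L$-index} in $I(X)\cup\{0\}$ and an {\it $S$-index} in $I(Y)$. Adjacency inside $P$ is given both by the $L$-indices in $\Delta(X)$ and by the $S$-indices in $\Delta(Y)$.

\begin{lemma}\label{P}
$(1)$ For each $m\in I(X)$, the set $P$ contains at least three primes of $L$-index $m$ whose $S$-indices divide $\lcm(2,m)$.

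$(2)$ If $j\in I(Y)$ and $jb\ge3$, then $P\cap R_{jb}(v)\ne\varnothing$.
\end{lemma}

\begin{proof}
(1) By the Chinese remainder theorem, there is $a$ coprime to $M$ such that $(a-1,M)=\lcm(2,m)$. The $S$-index of a prime $r\equiv a\pmod M$ divides both $r-1$ and $M$. Now apply Lemma~\ref{turan}.

(2) If $b>c$, use Lemma~\ref{zsig}. Let $b\le c$. As $p$ grows, so does $|S|$, and hence so does $v$. The greatest prime factor of $\Phi_{jb}(v)$ tends to infinity with $v$ \cite{Si}. It lies in $R_{jb}(v)$ as soon as it exceeds $jb$.
\end{proof}

Fix $r_0\in P$ of $L$-index $1$ and $S$-index $i_0\in\{1,2\}$.

\begin{lemma}\label{lin}
$(1)$ If $r\in P\setminus\{p\}$ has $S$-index $i$ and $Z_Y(i)=Z_Y(i_0)$, then $r$ divides $p^2-1$.

$(2)$ If $v\ne p$, then $p\in P$.

$(3)$ If $Y\in\{E_7,E_8\}$, then $X\in\{E_7,E_8\}$.
\end{lemma}

\begin{proof}
(1) The primes $r$ and $r_0$ have the same nonneighbours in $P$. By Lemma~\ref{P}(1), the $L$-index $m$ of $r$ satisfies $Z_X(m)=Z_X(1)$. So $m\le2$ by Lemma~\ref{delta}(2).

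(2) Otherwise $p$ divides $b$. By Lemma~\ref{P}(2), there is $r\in P\cap R_{i_0b}(v)$. Then $r\equiv1\pmod p$, and $r$ has $S$-index $i_0$. This contradicts (1).

(3) By Lemmas~\ref{P}(2) and~\ref{delta}, $P$ contains a coclique of size $8$, and $r_0$ lies in a coclique of size $3$ inside $P$. The first fact excludes $G_2$, $F_4$, $E_6^\pm$, $A_1$, and $A_2^\pm$. For the other classical types, $1$ is adjacent to $0$ and $|Z_X(1)|=1$, which contradicts the second fact.
\end{proof}

\begin{lemma}\label{char}
$v=p$.
\end{lemma}

\begin{proof}
Suppose that $v\ne p$. By Lemmas~\ref{P} and~\ref{lin}, every vertex of $\Delta(X)$ is the $L$-index of a prime in $P$. We verify the conditions of Proposition~\ref{arith}. Condition (iii) holds because $p\in P$.

To check (i), let $r>c$ divide $u^2-1$ but not $bp(p^2-1)$. Then $r\in P$, its $S$-index $i$ is $1$ or $2$, and its $L$-index $m$ is at least $3$. The prime $r$ lies in a coclique of size $t(m)$ inside $P$, so $|Z_Y(i)|\ge t(m)-1\ge2$. By Lemma~\ref{delta}(1), $Y$ is neither classical nor ${}^3D_4$. If $Y=E_7$, then $t(m)\ge4$ by Lemmas~\ref{lin}(3) and~\ref{delta}(2), whereas $|Z_Y(i)|=2$. In the remaining cases $Z_Y(1)=Z_Y(2)$, contrary to Lemma~\ref{lin}(1).

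To check (ii), suppose that $v>c$ and that the $L$-index $m$ of $v$ satisfies $\varphi(m)\ge4$. A prime in $P$ that is nonadjacent to $v$ in $\Gamma(G)$ is nonadjacent to $v$ in $\Gamma(S)$, so its $S$-index lies in $Z_Y(0)$. Thus $|Z_Y(0)|\ge t(m)-1$. Moreover, by Lemma~\ref{P}(1), $Z_Y(0)$ contains a divisor of $\lcm(2,l)$ for each $l\in Z_X(m)$. We compare the cases of Lemma~\ref{delta}(3) with Table~\ref{tab:ind}.

In case (a), $|Z_Y(0)|\ge4$, so $Y\in\{E_7,E_8\}$. Then $X\in\{E_7,E_8\}$ and $t(m)\ge8$, whereas $|Z_Y(0)|=4$.

In case (b), $Z_Y(0)$ contains $1$ or $2$, so $Y$ is $A_1$ or $A_2^\pm$. Then $P$ is a union of two cliques, although $t(m)\ge3$.

In case (c), $Z_Y(0)$ has at least three elements. It contains a divisor of $4$, or both a divisor of $6$ and a divisor of $10$. No row of Table~\ref{tab:ind} has these properties.

So (ii) holds as well, which contradicts Proposition~\ref{arith}.
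\end{proof}

\begin{lemma}\label{type}
$u=p$, the type $Y$ is as in Theorem~{\rm\ref{mainT}}, and $Z_Y(0)=Z_X(0)$.
\end{lemma}

\begin{proof}
We have $u=p^b$, so $i_0=1$. If $b\ge3$, then a prime in $P\cap R_b(p)$ has $S$-index $1$, contrary to Lemma~\ref{lin}(1).

Let $b=2$, and let $m$ be odd. The primes in $R_m(p)\cup R_{2m}(p)$ have $S$-index $m$. If one of $m$ and $2m$ lies in $I(X)$, then $m\in I(Y)$. By Lemma~\ref{turan}, both sets then meet $P$. Hence $m$ and $2m$ are adjacent vertices of $\Delta(X)$. This contradicts Lemma~\ref{delta}(4).

So $b=1$, and the two indices of each prime in $P$ coincide. It follows that $I(X)=I(Y)$ and that Lemma~\ref{coinc} applies if $X\ne Y$. If $X={}^2D_4$ and $Y\in\{B_4,C_4\}$, then $p$ is adjacent to the primes of index $3$ in $\Gamma(S)$ but not in $\Gamma(H)$. This is impossible. In all remaining cases $Z_Y(0)=Z_X(0)$ by Table~\ref{tab:ind}.
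\end{proof}

\begin{lemma}
$K=1$.
\end{lemma}

\begin{proof}
Choose a subgroup $S_0\le S$ and an index $m\in Z_Y(0)$ as follows.
\begin{itemize}
\item If $Y=A_{n-1}^\eps$ with $n$ even, take $S_0=PSp_n(p)$ and $w(m)=n$.
\item If $Y=A_{n-1}^\eps$ with $n$ odd, take $S_0=\Omega_n(p)$ and $w(m)=n-1$.
\item If $Y=D_n^\eps$, take $S_0=\Omega_{2n-1}(p)$ and $m=2n-2$.
\item If $Y=E_6^\eps$, take $S_0=F_4(p)$ and $m=12$.
\item Otherwise, take $S_0=S$ and any $m\in Z_Y(0)$.
\end{itemize}
In each case $S_0$ is one of the groups in Lemma~\ref{unising}, and it has an element of order $r\in P\cap R_m(p)$. If $K\ne1$, this element fixes a nonzero vector of the $\mathbb F_pS$-module $K/\Phi(K)$. Then $p$ and $r$ are adjacent in $\Gamma(G)$, although $m\in Z_X(0)$.
\end{proof}

Thus $G$ is almost simple with socle $Y(p)$. Its graph has no dominating vertex, so $|G:S|\le2$ by Lemma~\ref{aut}(1), this bound being obvious for $Y=A_1$. Theorem~\ref{mainT} is proved.

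\section{Unrecognizability by Gruenberg--Kegel graph}\label{sec:unrec}

We now prove statement (1) of Main Theorem. We claim no novelty for the constructions. In particular, those for $B_4$ and ${}^3D_4$ are familiar from recognition by element orders \cite{GS,Maz}.

\begin{prop}
Let $p$ be a sufficiently large prime, and let $H$ be almost simple with socle $L=X(p)$. If $X\in\{C_2,B_4,C_4,{}^3D_4\}$, or $H\cong PGL_2(p)$, or $\Gamma(H)$ has a dominating vertex, then $H$ is unrecognizable.
\end{prop}

\begin{proof}
We use Lemma~\ref{cm}. If $s$ is a dominating vertex, then $\Gamma(H\times\mathbb Z_s)=\Gamma(H)$. Assume that there is no such vertex.

If $X=C_2$, then $\pi(H)$ is the union of the cliques $\pi(PSL_2(p))$ and $R_4(p)$.

If $H=PGL_2(p)$, then $2$ is adjacent to every vertex except $p$. Let $V$ be a reduction modulo $2$ of an irreducible complex representation of degree $p-1$. Elements of order $p$ fix no nonzero vector of $V$, so $\Gamma(V\rtimes H)=\Gamma(H)$.

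If $X\in\{B_4,C_4\}$, then $H=L$ by Lemma~\ref{aut}. By \cite{VV05,VV11}, the graph $\Gamma(L)$ is obtained from $\Gamma(\Omega_8^-(p))$ by joining $p$ to $R_3(p)\cup R_6(p)$. Let $V$ be the natural module of $\Omega_8^-(p)$. Elements whose orders lie in $R_3(p)\cup R_6(p)$ have nonzero fixed vectors in $V$, and those whose orders lie in $R_8(p)$ act irreducibly. Hence $\Gamma(V\rtimes\Omega_8^-(p))=\Gamma(L)$.

If $X={}^3D_4$, then $p$ is adjacent to every vertex outside $R_{12}(p)$. Let $V$ be the $8$-dimensional module arising from $L<\Omega_8^+(p^3)$. An element of order $r\in R_{12}(p)$ is regular semisimple. Since $e(r,p^3)=4$, its fixed space in $V$ has dimension $0$ or $4$, and regularity excludes dimension $4$. So $\Gamma(W\rtimes H)=\Gamma(H)$, where $W$ is the $H$-module induced from $V$.
\end{proof}

\section{The number of groups with the Gruenberg--Kegel graph of a simple group}\label{sec:count}

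It remains to prove statement (3) of Main Theorem. Let $X\notin\{C_2,B_4,C_4,{}^3D_4\}$, and let $p$ satisfy the conclusion of Theorem~\ref{mainT}. The graph of $L=X(p)$ has no dominating vertex, as the proof of Lemma~\ref{aut}(2) shows. So Theorem~\ref{mainT} applies with $H=L$.

By \cite{VV05,VV11}, we have $\Gamma(B_n(p))=\Gamma(C_n(p))$ and $\Gamma(B_3(p))=\Gamma(D_4(p))$. Also $\Gamma(PGL_2(p))\ne\Gamma(PSL_2(p))$. By Lemma~\ref{aut}(1), we only have to examine the extensions $G=S.2$ of $S=Y(p)$ that are not contained in $\Inndiag(S)$. We call them {\it graph extensions}. They exist for $Y=A_{n-1}^\eps$ with $n\ge3$, for $Y=D_n^\eps$, and for $Y=E_6^\eps$. The primes nonadjacent to $2$ in arbitrary almost simple groups are studied in \cite{GKY}; our case is much simpler.

Let $\gamma$ be a graph involution of $S$ whose centralizer has type $B_{(n-1)/2}$ or $C_{n/2}$ for $Y=A_{n-1}^\eps$, type $B_{n-1}$ for $Y=D_n^\eps$, and type $F_4$ for $Y=E_6^\eps$.

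\begin{lemma}\label{ext}
The graph of a graph extension $G$ is obtained from $\Gamma(S)$ by joining $2$ to all odd primes dividing $|C_S(\gamma)|$.
\end{lemma}

\begin{proof}
Up to conjugacy, $G\setminus S$ lies in $\Inndiag(S)\gamma$. A new edge arises from an involution $\iota\in G\setminus S$, and $\pi(C_S(\iota))\subseteq\pi(C_S(\gamma))$ by \cite[Table~4.5.1]{GLS}.

Conversely, $2$ and $p$ are already adjacent in $\Gamma(S)$. Let $x\in C_S(\gamma)$ have odd prime order $r\ne p$. Then $x$ lies in a maximal torus of $\Inndiag(S)$, and this torus maps onto $\Inndiag(S)/S$. Therefore, every coset of $S$ in $\Inndiag(S)\gamma$ contains an element centralizing $x$. In particular, $G\setminus S$ contains such an element, and its order is even.
\end{proof}

The primes nonadjacent to $2$ in $\Gamma(S)$ form the sets $R_m(p)$ for those $m\in Z(0)$ whose corresponding maximal torus of $S$ has odd order \cite[Section~4]{VV05}. So $\Gamma(G)=\Gamma(S)$ if and only if this torus has even order for every $m\in Z(0)$ with $R_m(p)\subseteq\pi(C_S(\gamma))$. Put $d=|\Inndiag(S):S|$.

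{\it Case $Y=A_{n-1}^\eps$, $n$ odd.} The relevant weight is $n-1$, and the order $(p^{n-1}-1)/d$ is even.

{\it Case $Y=A_{n-1}^\eps$, $n$ even.} The relevant weight is $n$. The order $(p^n-1)/(d(p-\eps))$ is even if and only if $(p-\eps)_2<\max\{4,n_2\}$.

{\it Case $Y=D_n^\eps$, $n$ odd.} The relevant index is $2n-2$. The order $(p^{n-1}+1)(p+\eps)/d$ is even if and only if $p\equiv-\eps\pmod4$.

{\it Case $Y=D_n^\eps$, $n$ even.} The relevant indices are $n-1$ and $2n-2$, and the orders are $(p^{n-1}-1)(p-\eps)/d$ and $(p^{n-1}+1)(p+\eps)/d$. If $\eps=-1$, then $d=2$ and both are even. If $\eps=1$, then $d=4$ and one of them is odd.

{\it Case $Y=E_6^\eps$.} The index $12$ is relevant, and the corresponding torus has odd order.

Two graph extensions are isomorphic if and only if their images in $\Out(S)$ are conjugate. Whenever $\Gamma(G)=\Gamma(S)$, the group $\Out(S)$ is dihedral of order $2d$. So there is one graph extension if $d$ is odd, and there are two if $d$ is even. This gives Table~\ref{tab:h} and completes the proof of Main Theorem.

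\medskip

By Lemma~\ref{ext}, a graph extension has no dominating vertex exactly when some $m\in Z(0)$ with $R_m(p)\not\subseteq\pi(C_S(\gamma))$ corresponds to a torus of odd order. This makes the list of nonsimple almost recognizable groups explicit.

\begin{cor}
Let $X$ be a Lie type. For almost all primes $p$, a nonsimple almost simple group with socle $X(p)$ is almost recognizable if and only if it is a graph extension and one of the following holds:

$(1)$ $X=A_{n-1}^\eps$ with $n\ge3$, and either $n$ is odd or $(p-\eps)_2\le n_2$;

$(2)$ $X=D_n^\eps$, $n$ is odd, and $(p-\eps)_2\le4$;

$(3)$ $X={}^2D_n$ with $n$ even, or $X=E_6^\pm$.
\end{cor}

\begin{remark}
Main Theorem cannot be extended to all but finitely many prime powers. If $n$ and $q$ are even, then the only primes nonadjacent to $2$ in $\Gamma(Sp_{2n}(q))$ are those in $R_{2n}(q)$. Elements of these orders act irreducibly on the natural module, so $Sp_{2n}(q)$ is unrecognizable.

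There are exceptions over prime fields too. Let $n$ and $p$ be odd primes such that $r=(p^n-1)/(p-1)$ is a prime. Then $r$ is the only vertex nonadjacent to $2$ in $\Gamma(PSL_n(p))$. An element of order $r$ fixes no nonzero vector of even weight in the permutation $\mathbb F_2$-module on the $r$ projective points. Hence $PSL_n(p)$ is unrecognizable. Schinzel's hypothesis predicts infinitely many such $p$ for every $n$.
\end{remark}

The proof of Lemma~\ref{gcd} relies on the factorization of $p^2-1$ into linear factors. We do not know how to replace it over fields of nonprime order.

\begin{prob}
Fix an integer $a\ge2$. Is $E_8(p^a)$ recognizable for almost all primes $p$?
\end{prob}

\end{document}
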